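# Model Order Reduction for Quadratic-Bilinear Control Systems at Arbitrary Input Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balanced truncation for quadratic-bilinear (QB) systems rests on quadratic Lyapunov equations, which can lose their solutions when the inputs are large. We remove this restriction for all QB systems that have a global quadratic Lyapunov function, a class that includes chaotic systems. For them, a linear Lyapunov equation, which is always solvable, controls all reachable states for all times. Truncation with its solution preserves global stability and satisfies a priori error bounds at every input amplitude. We then determine how far these systems can be reduced, in terms of a Reynolds number $\rho$ and independently of their dimension. In the worst case, approximating the reachable states to accuracy $\varepsilon$ takes a subspace of dimension $\varepsilon^{-\Theta(\rho)}$, and the proposed Gramian attains this. With nonlinear coordinates, the worst-case dimension is $\Theta(\rho^2/\varepsilon^2)$.

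## 1. Introduction

Models of flows and networks are often too large for repeated simulation. Model order reduction (MOR) replaces them by small models with similar behavior. In control applications the input is not known beforehand, so the reduced model should be stable and accurate for a whole class of inputs. For linear systems, balanced truncation achieves this [13], with an error of at most twice the sum of the discarded singular values [6, 7].

Balancing was extended to nonlinear systems by Scherpen [19], at the cost of solving Hamilton–Jacobi equations. Error bounds are available for incremental and related variants [3, 16]. They assume global conditions of one-sided Lipschitz type, which quadratic terms violate.

For QB systems, Benner and Goyal [1] introduced algebraic Gramians that solve quadratic Lyapunov equations. Their existence theorem needs a smallness condition, their stability theorem is local, and they give no error bound. Kramer and Willcox [11] adapted the method to lifted systems. Recently, Redmann [17] justified such Gramians through tree expansions and proved an a priori error bound. That theory requires convergent expansions and solvable nonlinear matrix equations. The regime in which the nonlinearity dominates the damping has remained open. To our knowledge, it was not even known whether systems in this regime can be reduced to an order independent of their dimension.

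We treat this regime for all quadratically stable QB systems. This is the class studied in [8, 14]: the quadratic term conserves energy and the remaining dynamics dissipate it. Let $\rho\ge1$ be the Reynolds number defined in Section 2, which grows in proportion to the input amplitude. We prove the following.

1. A reachability Gramian exists for every $\rho$. At all times, every reachable state is within $\frac32 r^{-1/(9\rho+2)}$ of its $r$ dominant eigenvectors' span (Theorems 3.2 and 4.2).
2. The truncated QB model is globally stable and satisfies a priori error bounds. The bounds remain valid when the comparison is restarted at any later time. They are uniform in time if the original system forgets its initial state (Theorem 5.3 and Corollary 5.4).
3. The worst-case dimension needed for accuracy $\varepsilon$ is $\varepsilon^{-\Theta(\rho)}$ for subspaces and $\Theta(\rho^2/\varepsilon^2)$ for Lipschitz coordinates (Theorem 6.2). Exponential cost in $\rho$ persists for a single output and arbitrary QB models of controlled size (Proposition 6.3).

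The third result measures exactly the gap that motivates nonlinear MOR [10]. Widths of reachable sets were studied for linear systems in [21] and for bilinear systems in [22]. Dimension estimates for attractors [20] concern a fixed forcing, whereas here the input varies freely.

Several tools are borrowed. Shifted Lyapunov equations for bounded inputs appear in [15], and Galerkin projection onto Gramian eigenspaces appears in [18]. Our energy functional is the quadratic $K$-functional of interpolation theory [2]. The entropy estimate combines the small-ball principle of [12] with a Girsanov coupling in the spirit of [9]. The passage from entropy to Lipschitz coordinates is due to [4], and the use of the Borsuk–Ulam theorem follows [5].

Section 2 fixes the setting, and Section 3 introduces the Gramian. Section 4 relates it to reachability. Section 5 contains the error bounds, and Section 6 determines the optimal dimensions.

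## 2. Preliminaries

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm.

### 2.1. Quadratically stable QB systems

Consider

$$
\dot x=Ax+g(x,u),\qquad g(x,u)=H(x\otimes x)+N(u)x+Bu,\qquad y=Cx, \tag{2.1}
$$

where $x\in\mathbb R^n$, $u\in\mathbb R^m$ and $N(u)=\sum_k u_kN_k$. Without loss of generality, $H(v\otimes w)=H(w\otimes v)$. Put $\Gamma_N=\sum_k\|N_k\|^2$.

An input is *admissible* if it is measurable and $|u(t)|\le1$. Any other amplitude can be absorbed into $B$ and the $N_k$. A solution *starts from rest* if $x(0)=0$. The *reachable set* $\mathcal R$ consists of all values, at all times, of such solutions with admissible inputs.

The system is *quadratically stable* if, in suitable coordinates and for some $\nu>0$,

$$
x^T\big(Ax+H(x\otimes x)+N(u)x\big)\le-\nu|x|^2\qquad(x\in\mathbb R^n,\ |u|\le1).
$$

Scaling $x$ shows that the cubic term must vanish. We measure time in units of $1/\nu$ and the state in units of $\|B\|_F/\nu$, assuming $B\neq0$. The system then belongs to the following class, with

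$$
\rho=\max\{1,\ \|H\|\|B\|_F/\nu^2,\ \Gamma_N^{1/2}/\nu\}.
$$

**Definition 2.1.** For $\rho\ge1$, the class $\mathcal S(\rho)$ consists of the systems (2.1), of any dimensions, such that

$$
x^TH(x\otimes x)=0,\qquad x^T(A+N(u))x\le-|x|^2\qquad(x\in\mathbb R^n,\ |u|\le1),
$$

and $\|B\|_F\le1$, $\|H\|\le\rho$, $\Gamma_N\le\rho^2$.

No bound on $\|A\|$ and no growth of its eigenvalues is assumed. Since $\frac12\frac{d}{dt}|x|^2\le-|x|^2+|x|$, solutions exist globally and the unit ball is invariant. On this ball, $g(\cdot,u)$ is $3\rho$-Lipschitz. Differentiating $z^TH(z\otimes z)=0$ gives

$$
v^TH(z\otimes z)=-2z^TH(z\otimes v). \tag{2.2}
$$

Let $M(w)$ be the symmetric matrix with $v^TM(w)v=w^TH(v\otimes v)$. Then $\|M(w)\|_F=|H^Tw|\le\rho|w|$.

**Example 2.2.** For the Lorenz-96 lattice, $\|H\|=1$ for all $n\ge5$.

A PDE example is the Navier–Stokes–Voigt equation with length scale $\alpha$, on a three-dimensional domain with a Poincaré inequality. Discretize it by divergence-free $H^1_0$ fields, orthonormal for $\|v\|_{L^2}^2+\alpha^2\|\nabla v\|_{L^2}^2$. Then $M(w)$ is a compression of $\Lambda^{-1}(\operatorname{sym}\nabla w)\Lambda^{-1}$ on $L^2(\mathbb R^3)^3$, where $\Lambda^2=1-\alpha^2\Delta$. By Plancherel's theorem and the Cauchy–Schwarz inequality, $\|M(w)\|_F^2$ is at most a constant times

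$$
\|\nabla w\|_{L^2}^2\int_{\mathbb R^3}(1+\alpha^2|k|^2)^{-2}dk .
$$

Hence $\|H\|=O(\alpha^{-5/2})$. For fixed $L^2$ actuators, $\rho$ is bounded independently of the mesh.

### 2.2. Linear and nonlinear reduced dimensions

Let $r_{\rm lin}(\varepsilon)$ be the least dimension of a subspace that is within distance $\varepsilon$ of every point of $\mathcal R$. It bounds from below the order of every reduced model that reconstructs the state linearly with accuracy $\varepsilon$.

Let $r_{\rm nl}(\varepsilon)$ be the least $r$ for which there are a $1$-Lipschitz map $\mathcal E:\mathbb R^n\to\mathbb R^r$ and a $2$-Lipschitz map $\mathcal D:\mathbb R^r\to\mathbb R^n$ with $|x-\mathcal D(\mathcal E(x))|\le\varepsilon$ on $\mathcal R$.

## 3. A Gramian for QB Systems with Large Inputs

### 3.1. Why a new Gramian is needed

The reachability Gramian of [1] solves

$$
AP+PA^T+H(P\otimes P)H^T+\sum_kN_kPN_k^T+BB^T=0. \tag{3.1}
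$$

**Example 3.1.** For $0<\eta\le\frac12$, the system

$$
\dot x_1=-x_1-8x_2^2+\tfrac12u_1,\qquad \dot x_2=-x_2+8x_1x_2+\eta u_2,\qquad y=x_1
$$

belongs to $\mathcal S(8)$. A positive semidefinite solution of (3.1) would satisfy $P_{11}\ge\frac18$ and $2P_{22}\ge\eta^2+32P_{11}P_{22}$. So there is none.

The truncated Gramians of [1] are $\operatorname{diag}(\frac18+8\eta^4,\frac32\eta^2)$ and $\operatorname{diag}(\frac12,8\eta^2)$. They discard $x_2$, whose singular value is $\sqrt{12}\,\eta^2$. However, $u_1=\frac14+16x_2^2$ holds $x_1$ at $\frac18$, and then $\dot x_2=\eta u_2$. Thus $(\frac18,\frac18)$ is reachable. It is an equilibrium for $u=(\frac12,0)$, under which the reduced output tends to $\frac14$. The error tends to $\frac18$, however small the discarded singular value is.

A Gramian for large inputs must therefore detect directions that can draw energy from the dominant ones.

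### 3.2. A linear Lyapunov equation

Write $H=[H_1,\dots,H_n]$ with square blocks, and define

$$
\Phi(X)=\sum_iH_i^TXH_i,\qquad \Psi(X)=\sum_kN_kXN_k^T,\qquad A_\rho=A-2\rho I.
$$

The order of the factors in $\Phi$ matters. It is the term from the *observability* equation of [1], with the reachability Gramian replaced by $I$. Conservation of energy will let us use it for reachability. Our Gramian solves

$$
A_\rho P+PA_\rho^T+G=0,\qquad G=\rho^{-1}\big(\Phi(P)+\Psi(P)+BB^T\big). \tag{3.2}
$$

**Theorem 3.2.** For every system in $\mathcal S(\rho)$, equation (3.2) has a unique symmetric solution. It satisfies

$$
P\ge0,\qquad \operatorname{tr}P\le\frac1{2\rho^2},\qquad \operatorname{tr}G\le\frac2\rho .
$$

The fixed point iteration for (3.2), with one standard Lyapunov equation per step, contracts by a factor $\frac12$ in the trace norm.

*Proof.* Let $F(t)=e^{tA_\rho}$, so that $\|F(t)\|\le e^{-2\rho t}$. Equation (3.2) is equivalent to $P=\int_0^\infty FGF^Tdt$. For $X\ge0$ we have

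$$
\operatorname{tr}\Phi(X)=\operatorname{tr}(XHH^T)\le\rho^2\operatorname{tr}X,\qquad \operatorname{tr}\Psi(X)\le\rho^2\operatorname{tr}X.
$$

Hence the positive map $X\mapsto\rho^{-1}\int_0^\infty F(\Phi(X)+\Psi(X))F^Tdt$ at least halves the trace of such $X$. Splitting a symmetric matrix into positive and negative parts gives the contraction property. Iteration from zero gives $P\ge0$ and $\operatorname{tr}P\le\frac12\operatorname{tr}P+1/(4\rho^2)$. Both trace bounds follow. ∎

We will use two consequences of the Cauchy–Schwarz inequality. For all vectors $v,w,z$ and $|u|\le1$,

$$
\begin{aligned}
|(Pw)^TH(z\otimes v)|&\le|z|\,(w^TPw)^{1/2}(v^T\Phi(P)v)^{1/2},\\
|v^TN(u)Pw|&\le(w^TPw)^{1/2}(v^T\Psi(P)v)^{1/2}.
\end{aligned}\tag{3.3}
$$

**Algorithm 3.3.**

1. Solve (3.2). Denote the eigenvalues of $P$ by $\sigma_1^2\ge\dots\ge\sigma_n^2$.
2. Let the columns of $V$ be orthonormal eigenvectors for the first $r$ eigenvalues, where $1\le r<n$.
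3. Return the QB model with coefficients $V^TAV$, $V^TH(V\otimes V)$, $V^TN_kV$, $V^TB$ and $CV$.

Put $D=-(A_\rho+A_\rho^T)>0$. The linear system $(A_\rho,G^{1/2},D^{1/2})$ has Gramians $P$ and $I$. Thus Algorithm 3.3 is balanced truncation with the energy as observability Gramian, and the $\sigma_i$ are Hankel singular values.

With $\Pi=VV^T$, we regard the reduced model as the equation

$$
\dot{\hat x}=\Pi\big(A\hat x+g(\hat x,u)\big),\qquad \hat x\in\operatorname{range}\Pi. \tag{3.4}
$$

## 4. Energy Functionals and Reachability

We replace the usual quadratic form $x^TP^{-1}x$ by the family

$$
K(s,x)=s\,x^T(P+sI)^{-1}x,\qquad s>0.
$$

Roughly, $K(s,x)$ is the energy of $x$ in the directions where $P$ is smaller than $s$. Set

$$
w=(P+sI)^{-1}x,\qquad a=sw,\qquad b=Pw. \tag{4.1}
$$

Then $x=a+b$, $|b|\le|x|$, and

$$
K=|a|^2+s\,w^TPw\le|x|^2,\qquad s\,\partial_sK=s\,w^TPw. \tag{4.2}
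$$

The next lemma is the main step. It bounds the speed at which energy can move through the spectrum of $P$.

**Lemma 4.1.** Let $x$ solve (2.1) or (3.4) in the unit ball, with an admissible input. For $s>0$ and $t_0\le t$,

$$
K(s,x(t))\le e^{-2(t-t_0)}|x(t_0)|^2+\rho s\int_{t_0}^te^{9\rho(t-\tau)}|u(\tau)|^2d\tau. \tag{4.3}
$$

*Proof.* For fixed $s$,

$$
\partial_tK=2a^T\big(Ax+g(x,u)\big).
$$

This also holds for (3.4), because $\Pi$ commutes with $P$ and so $\Pi a=a$.

Conservation of energy, applied to both $x$ and $b$, gives

$$
\begin{aligned}
a^TH(x\otimes x)&=-b^T\big(H(x\otimes x)-H(b\otimes b)\big)\\
&=-s(Pw)^TH\big((x+b)\otimes w\big).
\end{aligned}
$$

Using $|x+b|\le2$, (3.2), (3.3) and Young's inequality, we obtain

$$
\begin{aligned}
2a^T(A+N(u))a&\le-2|a|^2,\\
2a^TAb&=4\rho s\,w^TPw-s\,w^TGw,\\
2a^TH(x\otimes x)&\le4\rho s\,w^TPw+\rho^{-1}s\,w^T\Phi(P)w,\\
2a^TN(u)b&\le\rho s\,w^TPw+\rho^{-1}s\,w^T\Psi(P)w,\\
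2a^TBu&\le\rho s|u|^2+\rho^{-1}s\,w^TBB^Tw.
\end{aligned}
$$

On adding these, the terms containing $\rho^{-1}$ cancel $s\,w^TGw$. By (4.2),

$$
\partial_tK\le-2K+(9\rho+2)\,s\,\partial_sK+\rho s|u|^2.
$$

Along $s(\tau)=se^{(9\rho+2)(t-\tau)}$, the function $k(\tau)=K(s(\tau),x(\tau))$ therefore satisfies $k'\le-2k+\rho s(\tau)|u|^2$. Integration gives (4.3). ∎

From now on, put

$$
\theta=\frac{2}{9\rho+2},\qquad U(t)^2=\rho\int_0^te^{9\rho(t-\tau)}|u(\tau)|^2d\tau\le\frac{e^{9\rho t}}9 .
$$

**Theorem 4.2.** Let $x$ solve (2.1) or (3.4) from rest, with an admissible input. For all $t\ge0$ and $s>0$,

$$
K(s,x(t))\le\min\big\{sU(t)^2,\ \tfrac{10}9s^\theta\big\}. \tag{4.4}
$$

In particular, every $x\in\mathcal R$ satisfies

$$
|x-\Pi x|\le\tfrac32\,\sigma_{r+1}^{\theta}\le\tfrac32\,r^{-1/(9\rho+2)}. \tag{4.5}
$$

*Proof.* The first bound in (4.4) is (4.3) with $t_0=0$. The second is trivial for $s\ge1$. For $s<1$, define $T$ by $se^{(9\rho+2)T}=1$ and take $t_0=\max\{0,t-T\}$. Then (4.3) is at most

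$$
e^{-2T}+\tfrac19se^{9\rho T}=\tfrac{10}9s^\theta .
$$

For $s>\sigma_{r+1}^2$ we have $|x-\Pi x|^2\le2K(s,x)$. Let $s\downarrow\sigma_{r+1}^2$ and use $\sigma_{r+1}^2\le1/(2r)$, which follows from Theorem 3.2. ∎

## 5. Error Bounds and Stability Preservation

### 5.1. Two auxiliary estimates

Define

$$
\kappa=2\|D^{-1/2}A_\rho D^{-1/2}\|,\qquad
\delta_r=\min\Big\{2\sum_{i>r}\sigma_i,\ \big(\sqrt2\,\kappa\,\sigma_{r+1}\big)^{1/2}\Big\}.
$$

The number $\kappa\ge1$ is a sector constant, and $\kappa=1$ when $A$ is symmetric. Theorem 3.2 gives

$$
\delta_r\le(\kappa^2/r)^{1/4}. \tag{5.1}
$$

Let $\hat A=\Pi A_\rho\Pi$, $\hat F(t)=\Pi e^{t\hat A}$ and $E=F-\hat F$. Both $F$ and $\hat F$ are contractions, so $\|E(t)\|\le2$. The first entry in the definition of $\delta_r$ comes from a version of the Enns–Glover bound for the state. We include its proof.

**Lemma 5.1.** For $v\in L^2(0,\infty;\mathbb R^n)$, $w\in\mathbb R^n$ and $\tau\ge0$,

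$$
\Big|\int_0^\infty E(t)G^{1/2}v(t)\,dt\Big|\le\delta_r\|v\|_{L^2},\qquad |E(\tau)Pw|\le2\delta_r(w^TPw)^{1/2}.
$$

*Proof.* All integrals are over $(0,\infty)$. Put $P_2=P(I-\Pi)$ and $\Delta=\int FP_2A_\rho^T\hat F^Tdt$. Equation (3.2) gives

$$
\int FGF^Tdt=P,\qquad \int\hat FG\hat F^Tdt=P\Pi,
$$

and also $G\Pi=-(A_\rho P\Pi+P\Pi\hat A^T)-P_2A_\rho^T\Pi$. The last identity yields $\int FG\hat F^Tdt=P\Pi-\Delta$. Hence

$$
W:=\int EGE^Tdt=P_2+\Delta+\Delta^T.
$$

The first assertion is equivalent to $\|W\|\le\delta_r^2$. For a unit vector $z$, the energy balance gives

$$
\int|D^{1/2}F^Tz|^2dt\le1,\qquad\int|D^{1/2}\hat F^Tz|^2dt\le1,\qquad\int|F^Tz|^2dt\le\frac1{4\rho}. \tag{5.2}
$$

Moreover,

$$
\|P_2D^{1/2}\|^2\le\sigma_{r+1}^2\operatorname{tr}(DP)=\sigma_{r+1}^2\operatorname{tr}G\le2\sigma_{r+1}^2/\rho.
$$

The Cauchy–Schwarz inequality now gives $\|\Delta\|\le\kappa\sigma_{r+1}/(2\sqrt2\rho)$. Since $\sigma_{r+1}\le1/\sqrt2$, we obtain $\|W\|\le\sqrt2\kappa\sigma_{r+1}$.

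Suppose next that one state is removed, so that $P_2=\sigma_n^2(I-\Pi)$. We have

$$
(I-\Pi)A_\rho^T\Pi=-D\Pi-(A_\rho\Pi+\Pi\hat A^T).
$$

Thus $\Delta=\sigma_n^2(\Pi-X)$, where $X=\int FD\hat F^Tdt$. By (5.2), $\|X\|\le1$, so $\|W\|\le4\sigma_n^2$. The truncated linear system again satisfies a Lyapunov equation and is dissipative. Removing states one at a time gives $\|W\|^{1/2}\le2\sum_{i>r}\sigma_i$.

For the second assertion, write $Pw=\int FG^{1/2}v\,dt$ with $v=G^{1/2}F^Tw$. Then $\|v\|_{L^2}^2=w^TPw$. Apply the first assertion to both terms in

$$
E(\tau)F(t)=E(\tau+t)-\hat F(\tau)E(t).\qquad∎
$$

**Lemma 5.2.** Let $|x|\le1$, $|u|\le1$ and $s>0$, and use the notation (4.1). Then $g(x,u)=G^{1/2}v+g_1$, where $v$ and $g_1$ depend continuously on $(x,u)$ and

$$
|v|^2\le\rho\big(5K(s,x)/s+|u|^2\big),\qquad |g_1|\le3\rho K(s,x)^{1/2}.
$$

*Proof.* Take $g_1=g(x,u)-g(b,u)$, so that $|g_1|\le3\rho|a|$. By (2.2) and (3.3), every $z$ satisfies

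$$
|z^Tg(b,u)|\le(w^TPw)^{1/2}\Big(2(z^T\Phi(P)z)^{1/2}+(z^T\Psi(P)z)^{1/2}\Big)+|u||B^Tz|.
$$

Hence $(z^Tg(b,u))^2\le\rho(5w^TPw+|u|^2)\,z^TGz$. So $g(b,u)$ lies in the range of $G^{1/2}$. Its least-norm preimage $v$ satisfies the bound, by (4.2). ∎

### 5.2. The reduced model

**Theorem 5.3.** For every system in $\mathcal S(\rho)$, every order $r$ and every admissible input, the following hold.

**(a)** The reduced model belongs to $\mathcal S(\rho)$. In particular, its solutions from rest stay in the unit ball, and it is globally exponentially stable for $u=0$.

**(b)** If both models start from rest, then

$$
|x(t)-\hat x(t)|\le3\sqrt2\,\delta_rU(t)\le\sqrt2\,\delta_r\,e^{9\rho t/2}.
$$

**(c)** Let $z$ be the solution from rest of either model, and let $t_0\ge0$ be arbitrary. Let $z'$ solve the other model with the same input and $z'(t_0)=\Pi z(t_0)$. Then

$$
|z(t)-z'(t)|\le27\,\delta_r^\theta\,e^{3\rho(t-t_0)}\qquad(t\ge t_0).
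$$

The prefactor $27\delta_r^\theta$ is at most $\varepsilon$ as soon as $r\ge\kappa^2(27/\varepsilon)^{18\rho+4}$.

Output bounds follow on multiplying by $\|C\|$.

*Proof.* Part (a) holds because $V$ is an isometry. Parts (b) and (c) share a comparison argument; for (b), take $z=x$ and $t_0=0$.

*Comparison.* Put $g(t)=g(z(t),u(t))$, and solve the linear equations

$$
\dot\xi=A\xi+g,\quad\xi(t_0)=z(t_0),\qquad
\dot{\hat\xi}=\Pi(A\hat\xi+g),\quad\hat\xi(t_0)=\Pi z(t_0).
$$

One of these solutions is $z$. Call the other $\tilde z$, and set $\psi=|z-\tilde z|$. Variation of constants gives

$$
\psi(t)=\Big|e^{2\rho(t-t_0)}E(t-t_0)z(t_0)+\int_{t_0}^te^{2\rho(t-\tau)}E(t-\tau)g(\tau)\,d\tau\Big|. \tag{5.3}
$$

The functions $z'$ and $\tilde z$ have the same initial value and the same dissipative linear part. Both $z$ and $z'$ stay in the unit ball. Hence $|z'-\tilde z|(t)\le3\rho\int_{t_0}^t|z'-z|\,d\tau$, and Gronwall's inequality yields

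$$
|z(t)-z'(t)|\le\psi(t)+3\rho\int_{t_0}^te^{3\rho(t-\tau)}\psi(\tau)\,d\tau. \tag{5.4}
$$

*Proof of (b).* Insert Lemma 5.2 into (5.3), and use $K\le sU^2$ and Lemma 5.1. The contribution of $g_1$ vanishes as $s\downarrow0$, leaving

$$
\psi(t)^2\le\delta_r^2\rho\int_0^te^{4\rho(t-\tau)}\big(5U(\tau)^2+|u(\tau)|^2\big)d\tau.
$$

Since $U(\tau)\le e^{-9\rho(t-\tau)/2}U(t)$, the right side is at most $2\delta_r^2U(t)^2$. The same inequality for $U$ bounds (5.4) by $3\sqrt2\,\delta_rU(t)$.

*Proof of (c).* The claim is trivial if $\delta_r>1$. Otherwise fix $\delta>0$ with $\delta_r\le\delta\le1$, and put $s=\delta^2$ and $k^2=\frac{10}9s^\theta$. Then $k^2\ge s$. Theorem 4.2 gives $K(s,z(t))\le k^2$ for all $t$.

Split $z(t_0)=a+Pw$ as in (4.1). By Lemma 5.1,

$$
|E(t-t_0)z(t_0)|\le2k+2\delta\,k/\sqrt s=4k.
$$

In Lemma 5.2 we have $|v|^2\le6\rho k^2/s$ and $|g_1|\le3\rho k$. After extracting the factor $e^{2\rho(t-t_0)}$, these two parts contribute at most $\sqrt{3/2}\,k$ and $3k$ to (5.3). Thus

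$$
\psi(t)\le\big(7+\sqrt{3/2}\big)k\,e^{2\rho(t-t_0)}\le9\delta^\theta e^{2\rho(t-t_0)}.
$$

Inserting this into (5.4) gives $27\delta^\theta e^{3\rho(t-t_0)}$. Take the infimum over $\delta$. The statement about $r$ follows from (5.1). ∎

The prefactor in (c) does not depend on $t_0$, even for chaotic dynamics. If the original system forgets its initial state, the growth factor can be removed as well.

**Corollary 5.4.** Suppose that, for some $\beta\ge1$ and $\mu>0$, any two solutions of (2.1) in the unit ball with the same admissible input satisfy

$$
|x(t)-x'(t)|\le\beta e^{-\mu(t-t_0)}|x(t_0)-x'(t_0)|\qquad(t\ge t_0).
$$

Then, for solutions from rest and every admissible input,

$$
\sup_{t\ge0}|x(t)-\hat x(t)|\le74\,\beta\,(2+3\rho/\mu)\,\delta_r^\theta .
$$

*Proof.* Let $t_j=j/(3\rho)$, and let $x^j$ solve (2.1) with $x^j(t_j)=\hat x(t_j)$. Thus $x^0=x$. By Theorem 5.3(c), $|x^j-\hat x|\le74\delta_r^\theta$ on $[t_j,t_{j+1}]$. Consequently,

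$$
|x^j(t)-x^{j+1}(t)|\le74\beta\delta_r^\theta e^{-\mu(t-t_{j+1})}\qquad(t\ge t_{j+1}).
$$

Sum over $j$ and use $\sum_{i\ge0}e^{-i\mu/(3\rho)}\le1+3\rho/\mu$. ∎

## 6. Optimal Reduced Dimensions

### 6.1. Nonlinear coordinates

The reachable set has far smaller entropy than the subspace dimension in Theorem 4.2 suggests.

**Theorem 6.1.** For a system in $\mathcal S(\rho)$ and $0<\varepsilon\le1$, put

$$
\mathcal C=9\rho^2\log(4/\varepsilon^2)+36(1+\Gamma_N)/\varepsilon^2.
$$

Then $\mathcal R$ is covered by at most $e^{3\mathcal C}$ balls of radius $2\varepsilon$, and $r_{\rm nl}(6\varepsilon)\le c_0\,\mathcal C$ for an absolute constant $c_0$.

*Proof.* We construct one probability measure that gives substantial mass to the $\varepsilon$-ball around every reachable state. Put

$$
B(z)=B+[N_1z,\dots,N_mz],\qquad T=\log\frac4{\varepsilon^2},
$$

$$
\eta_1(t)^2=\frac{e^{-t}}{9\rho^2},\qquad\eta_2(t)^2=\frac{e^{-t}}{9(1+\Gamma_N)}.
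$$

For a Brownian motion $W=(W_1,W_2)$ in $\mathbb R^{n+m}$, consider

$$
dZ=\big(AZ+H(Z\otimes Z)\big)dt+\eta_1M(Z)\,dW_1+\eta_2B(Z)\,dW_2,\qquad Z(0)=0. \tag{6.1}
$$

The coefficients are locally Lipschitz, and the drift of $|Z|^2$ is at most a constant times $1+|Z|^2$. So there is a unique global strong solution. Let $\pi$ be the law of $Z(T)$.

Every reachable state is the endpoint $x(T)$ of an admissible trajectory on $[0,T]$ in the unit ball. To see this, prepend a period of rest if necessary and keep the last $T$ time units. Fix such a trajectory. Let $Y$ solve (6.1) with $dW$ replaced by $dW+v\,dt$, where

$$
\xi=x-Y,\qquad v=(-\xi/\eta_1,\ u/\eta_2).
$$

By (2.2),

$$
\xi^T\big(H(x\otimes x)-H(Y\otimes Y)\big)=-\xi^TM(Y)\xi.
$$

The first component of $v$ cancels this term in the energy balance for $\xi$. Furthermore,

$$
\|M(Y)\|_F^2\le\rho^2|Y|^2,\qquad \|B(Y)\|_F^2\le(1+\Gamma_N)(1+|Y|^2),
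$$

and $|Y|^2\le2+2|\xi|^2$. By Itô's formula, the drift of $|\xi|^2$ is at most

$$
-2|\xi|^2+\tfrac19e^{-t}(5+4|\xi|^2)\le-\tfrac{14}9|\xi|^2+\tfrac59e^{-t}.
$$

Thus $Y$ does not explode. The process $e^{14t/9}|\xi|^2-e^{5t/9}$ is a local supermartingale, is bounded below on $[0,T]$, and is initially nonpositive. It follows that

$$
\mathbb E|\xi(t)|^2\le e^{-t},\qquad \mathbb E\int_0^T|v|^2dt\le\mathcal C.
$$

Let $\tau$ be the first time at which $\int_0^t|v|^2=4\mathcal C$, capped at $T$. By the inequalities of Markov and Chebyshev, the event

$$
\Omega=\Big\{\int_0^T|v|^2dt<4\mathcal C,\quad|\xi(T)|\le\varepsilon,\quad\int_0^\tau v^TdW\le2\sqrt{\mathcal C}\Big\}
$$

has probability at least $\frac14$.

Change the measure by the density $\exp(-\int_0^\tau v^TdW-\frac12\int_0^\tau|v|^2dt)$. Novikov's condition holds, so $W+\int_0^{\cdot\wedge\tau}v\,dt$ becomes a Brownian motion by Girsanov's theorem. The solution of (6.1) driven by it agrees with $Y$ up to time $\tau$, and $\tau=T$ on $\Omega$. Since $\mathcal C\ge36$,

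$$
\pi\{z:|z-x(T)|\le\varepsilon\}\ge\tfrac14e^{-2\sqrt{\mathcal C}-2\mathcal C}\ge e^{-3\mathcal C}.
$$

Hence a subset of $\mathcal R$ with pairwise distances greater than $2\varepsilon$ has at most $e^{3\mathcal C}$ points. A maximal such subset $\mathcal N$ gives the covering.

We finish as in [4]. The Johnson–Lindenstrauss lemma gives a map from $\mathcal N$ to $\mathbb R^r$, with $r\le c_0\mathcal C$, that multiplies distances by factors in $[\frac12,1]$. Kirszbraun's theorem extends this map and its inverse to a $1$-Lipschitz $\mathcal E$ and a $2$-Lipschitz $\mathcal D$. The composition $\mathcal D\circ\mathcal E$ is $2$-Lipschitz and fixes $\mathcal N$. Its error on $\mathcal R$ is therefore at most $6\varepsilon$. ∎

### 6.2. Matching lower bounds

We use two elementary facts.

- **(L)** Suppose a set contains $q$ orthogonal vectors of length greater than $\sqrt2\,\varepsilon$. Any subspace within distance $\varepsilon$ of all of them has dimension greater than $q/2$. This follows by averaging the squared distances.
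- **(N)** Suppose $\mathcal R$ contains a Euclidean sphere of dimension $\ell-1$ and radius greater than $\varepsilon$. Then $r_{\rm nl}(\varepsilon)\ge\ell$. Indeed, by the Borsuk–Ulam theorem, every continuous map to $\mathbb R^{\ell-1}$ identifies two antipodal points.

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. On $(\mathbb R^2)^{\otimes\ell}$, let $J_j$ act as $J$ on the $j$th factor, and put $\omega=e_1^{\otimes\ell}$. The $J_j$ are commuting skew-symmetric matrices of norm one. The vectors

$$
\omega_S=\exp\Big(\frac\pi2\sum_{j\in S}J_j\Big)\omega,\qquad S\subseteq\{1,\dots,\ell\},
$$

form an orthonormal basis.

**Theorem 6.2.** There is an absolute constant $c_1$ such that, for all $\rho\ge1$ and $0<\varepsilon\le\frac1{10}$,

$$
\frac14\Big(\frac1{3\varepsilon}\Big)^{2\rho/5}\le\sup_{\mathcal S(\rho)}r_{\rm lin}(\varepsilon)\le\Big\lceil\Big(\frac3{2\varepsilon}\Big)^{9\rho+2}\Big\rceil,
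$$

$$
\frac{\rho^2}{98\,\varepsilon^2}\le\sup_{\mathcal S(\rho)}r_{\rm nl}(\varepsilon)\le c_1\frac{\rho^2}{\varepsilon^2}.
$$

*Proof.* The upper bounds follow from Theorems 4.2 and 6.1.

For the first lower bound, let $\ell=\lfloor(2\rho/\pi)\log(1/(3\varepsilon))\rfloor$. If $\ell=0$, the bound is less than one and is trivial. Otherwise consider

$$
\dot x=-x+\rho\ell^{-1/2}\sum_{j=1}^\ell u_jJ_jx+\omega u_0, \tag{6.2}
$$

which belongs to $\mathcal S(\rho)$. Use $u_0=1$ for time $\log2$ to reach $\omega/2$. Then, for time $T=\pi\ell/(2\rho)$, use $u_j=\ell^{-1/2}$ for $j\in S$ and set all other inputs to zero. This reaches $\frac12e^{-T}\omega_S$, whose length is at least $\frac32\varepsilon$. By (L), $r_{\rm lin}(\varepsilon)>2^{\ell-1}$. The bound follows because $2\log2/\pi>\frac25$.

For the second lower bound, let $\ell=\lfloor\rho^2/(49\varepsilon^2)\rfloor$. Then $\ell\ge\rho^2/(98\varepsilon^2)\ge\rho^2$. On $\mathbb R^{1+\ell}$, with basis $e_0,\dots,e_\ell$, consider

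$$
\dot x=-x+\rho\ell^{-1/2}\sum_{j=1}^\ell u_j(e_je_0^T-e_0e_j^T)x+e_0u_0.
$$

Reach $e_0/2$. Then set $u_0=0$ and apply a constant unit vector $(u_1,\dots,u_\ell)$ for time one. The endpoints form a sphere of dimension $\ell-1$ and radius

$$
\frac{\sin(\rho/\sqrt\ell)}{2e}>\frac{\rho}{7\sqrt\ell}\ge\varepsilon.
$$

Apply (N). ∎

In (6.2) we have $\kappa=\beta=\mu=1$. So the order $1/\rho$ of the exponent of $r$ in Theorem 4.2, Theorem 5.3(c) and Corollary 5.4 cannot be improved by any choice of subspace.

One might hope to do better by approximating only an output, or by giving up projection. Say that a QB model has *size at most* $L\ge1$ if $L$ bounds its order, the moduli of all its coefficients, and the norms of all its reachable states. No other structure is required.

**Proposition 6.3.** There is an absolute $c>0$ with the following property. For $\rho\ge1$ and $0<\varepsilon\le\frac1{10}$, there is a single-output system in $\mathcal S(\rho)$, with $\|C\|=1$, such that every QB model reproducing its output from rest within $\varepsilon$, for all admissible inputs and all times, has size at least $c\,\varepsilon^{-c\rho}$.

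*Proof.* Let $\ell+1=\lfloor\frac\rho5\log(1/(3\varepsilon))\rfloor$. We may assume that $\ell$ exceeds a large absolute constant, since otherwise the claim holds for small $c$.

For a family $\mathcal F$ of subsets of $\{1,\dots,\ell\}$, let $\Pi_{\mathcal F}=\sum_{S\in\mathcal F}\omega_S\omega_S^T$. On $(\mathbb R^2)^{\otimes\ell}\otimes\mathbb R^2$, consider

$$
\dot x=-x+\frac\rho{\sqrt{2\ell}}\sum_{j=1}^\ell u_j(J_j\otimes I)x+\frac\rho{\sqrt2}u_*(\Pi_{\mathcal F}\otimes J)x+(\omega\otimes e_1)u_0,
$$

with output $y=(\omega\otimes e_1)^Tx$. This system belongs to $\mathcal S(\rho)$.

Given $S$, first reach $\frac12\omega\otimes e_1$. Rotate $\omega$ to $\omega_S$ as before. Apply $u_*=1$ for time $\sqrt2\pi/\rho$, which reverses the sign exactly when $S\in\mathcal F$. Then undo the rotation. These three steps take time $T=\sqrt2\pi(\ell+1)/\rho$, and the input does not depend on $\mathcal F$. The final output is $\pm\frac12e^{-T}$, with the minus sign exactly when $S\in\mathcal F$.

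Since $e^{-T}\ge3\varepsilon$, approximating models for two different families have outputs that differ by at least $\varepsilon$ on one of these inputs.

Suppose all $2^{2^\ell}$ systems have approximating models of size at most $L$, padded with zeros to a common order. Each has at most $(L\ell)^{O(1)}$ coefficients. By Gronwall's inequality, the outputs at time $T+\log2=O(\ell)$ depend on the coefficients of such models with Lipschitz constant $\exp((L\ell)^{O(1)})$. Also $\log(1/\varepsilon)=O(\ell)$. Covering the cube of coefficients by a sufficiently fine grid gives

$$
2^{2^\ell}\le\exp\big((L\ell)^{O(1)}\big).
$$

Hence $\log L\ge c'\ell$ for an absolute $c'>0$, which proves the claim. ∎

The examples so far are bilinear. The same dependence on $\rho$ occurs for purely quadratic systems.

**Proposition 6.4.** There are absolute constants $c,\varepsilon_0,\rho_0>0$ such that, for $\rho\ge\rho_0$ and $0<\varepsilon\le\varepsilon_0$, the systems in $\mathcal S(\rho)$ with all $N_k=0$ satisfy

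$$
\sup r_{\rm lin}(\varepsilon)\ge e^{c\rho},\qquad\sup r_{\rm nl}(\varepsilon)\ge\lfloor\rho^2/64\rfloor.
$$

By Theorems 4.2 and 6.1, both bounds have the optimal form for fixed $\varepsilon$.

*Proof.* Let $1\le\ell\le\rho^2/64$. Take states $p,q\in\mathbb R$, $f,h\in\mathbb R^\ell$ and $\zeta\in(\mathbb R^2)^{\otimes\ell}$, with scalar inputs $u_1,u_2,u_4$ and an input $u_3\in\mathbb R^\ell$:

$$
\begin{aligned}
\dot p&=-p-8|f|^2+\tfrac12u_1, &\dot q&=-q+\tfrac12u_2,\\
\dot f&=-f+8pf-qh+\tfrac1{2\sqrt\ell}u_3, &\dot h&=-h+qf,\\
\dot\zeta&=-\zeta+\rho\ell^{-1/2}\textstyle\sum_jh_jJ_j\zeta+\tfrac12\omega u_4.
\end{aligned}
$$

The quadratic terms conserve energy, $\|B\|_F=1$, and

$$
\|M(w)\|_F^2=64\ell\,w_p^2+\tfrac{65}2|w_f|^2+\tfrac12|w_h|^2+\tfrac12\rho^2|w_\zeta|^2.
$$

So the system belongs to $\mathcal S(\rho)$. We keep $|u_i|\le\frac12$ for each $i$.

Raise $p$ to $\frac18$ and hold it there with $u_1=\frac14+16|f|^2$. This is allowed while $|f|\le\frac18$. With $q=0$ and $h=0$, we have $\dot f=u_3/(2\sqrt\ell)$, so every $f$ with $|f|\le\frac18$ is reachable. Taking $\ell=\lfloor\rho^2/64\rfloor$ and applying (N) proves the second bound.

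For the first bound, reach $f=\chi/(8\sqrt\ell)$ for a sign vector $\chi\in\{\pm1\}^\ell$, and then $\zeta=\omega/8$. Reset time to zero, and set $u_3=0$, $u_4=0$ and $u_2=\frac12$. Then $f=f_0\chi/\sqrt\ell$ and $h=h_0\chi/\sqrt\ell$, where

$$
\dot f_0=-qh_0,\qquad\dot h_0=-h_0+qf_0,\qquad q=\tfrac14(1-e^{-t}),
$$

with $f_0(0)=\frac18$ and $h_0(0)=0$. This planar system does not depend on $\rho$, $\ell$ or $\chi$. The quantity $f_0^2+h_0^2$ is nonincreasing, so the input remains admissible. Since $h_0>0$ for small $t>0$, there is an absolute $t_1$ with $\gamma:=\int_0^{t_1}h_0\,dt>0$. Moreover,

$$
\zeta(t)=\tfrac18e^{-t}\exp\Big(\varphi(t)\sum_j\chi_jJ_j\Big)\omega,\qquad\varphi(t)=\frac\rho\ell\int_0^th_0\,d\tau.
$$

Take $\ell=\lfloor4\gamma\rho/\pi\rfloor$, which lies in $[1,\rho^2/64]$ for large $\rho$. Then $\varphi=\pi/4$ at some time $t\le t_1$. At that time, the $2^\ell$ vectors $\zeta$ are orthogonal and have length at least $e^{-t_1}/8$. Apply (L) to the $\zeta$-components. ∎

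## 7. Conclusions

For quadratically stable QB systems, Gramian-based reduction needs no smallness assumption. One linear Lyapunov equation yields a globally stable reduced model with a priori error bounds at every input amplitude. The worst-case dimension is exponential in the Reynolds number for subspaces and quadratic for nonlinear coordinates.

These results have limits. They do not cover lifted systems without a quadratic Lyapunov function. For the unregularized Navier–Stokes equations, $\|H\|$, and hence $\rho$, grows under mesh refinement. The order guaranteed for the reduced dynamics contains the factor $\kappa^2$, although the bounds on $r_{\rm lin}$ and $r_{\rm nl}$ do not. The lower bounds allow the number of inputs to grow with $\rho$ and $1/\varepsilon$. Finally, Theorem 6.1 proves that good nonlinear coordinates exist, but it does not give an efficient way to compute them.
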